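\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}

\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\jac}[2]{\left(\tfrac{#1}{#2}\right)}
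\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title{Multiplicities of Dedekind sums and continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The fractions at which the Dedekind sum takes a given nonzero value are
  identified with finitely many points on an infinite cyclic covering of a
  modular curve. It follows that every such value is attained by
  asymptotically $CX/\log X$ fractions in the unit interval with denominator at
  most $X$, with an explicit constant $C$, and that these fractions are
  equidistributed. We deduce bounds for the number of moduli of a value, which
  answer a question of Girstmair.
\end{abstract}

\maketitle

\section{Introduction}

Dedekind sums govern the transformation law of Dedekind's eta function, and they
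reappear in the topology of lens spaces and of quotient singularities
\cite{RG72}, \cite{HZ74}. We work with the normalized sums $S(a,c)=12s(a,c)$.
Their values are dense in $\RR$ \cite{Hic77}, and after division by $\log c$
they follow a Cauchy law \cite{Var93}, see also \cite{BD22}. Individual values
are harder to understand. Already Rademacher and Grosswald
\cite[p.\,28]{RG72} asked which rational numbers occur. Girstmair \cite{Gir16}
conjectured that simple congruences are the only obstruction. Special cases were
settled by Kural \cite{Kur18}, and the whole conjecture was recently proved by
L\"ageler \cite{Lag26}.

This leaves the problem of how often a value occurs. For the value $0$ the
answer is classical, since $S(a,c)=0$ if and only if $c$ divides $a^2+1$. For
any other value Girstmair found infinitely many moduli $c$, first in an
exponentially growing sequence \cite{Gir17}, and then in a sequence given by a
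polynomial of degree four \cite{Gir18}. The resulting lower bound of order
$X^{1/4}$ for the number of solutions with $c\le X$ is the best one we are aware
of. In \cite{Gir18} he suggested that it is far from the truth, and raised the
question of the density of all moduli. The known limit laws do not help here,
because only $O(X)$ of the roughly $X^2$ fractions produce a value with a given
denominator.

In this paper we solve the counting problem for all values. If $k/q\ne 0$ is a
value of $S$ in lowest terms, then
\[
  \#\{(a,c)\,|\,0\le a<c\le X,\ S(a,c)=k/q\}
  \sim \frac{D_qh_q}{\pi W_q}\,\frac{X}{\log X},
\]
where $h_q$ is the class number of discriminant $-4q^2$, and $D_q$, $W_q$ are
the elementary quantities in Def.~\ref{de:const}. In particular, the answer does
not depend on $k$. Thm.~\ref{th:main} is more precise: it is uniform in $k$, and
it allows $a/c$ to be confined to any interval.

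One auxiliary step uses a device with which Cuntz and Heckenberger \cite{CH09}
classified finite Weyl groupoids of rank two. They encode a groupoid by a
continued fraction, contract entries equal to $1$, and observe that $\sum(c_i-3)$ is
invariant under this operation. For sequences
which do not close up, the same invariant is essentially a Dedekind sum, see
Sect.~\ref{sec:seq}. In Sect.~\ref{sec:cover} we find a finite covering of the
modular curve on which $S$ changes by a homomorphism to $\ZZ$. Its image is
computed from a family of sequences which all contract to the same one. The
level sets of $S$ then become finite unions of orbits of the kernel, see
Props.~\ref{pr:orbits} and \ref{pr:residues}. These two propositions contain
L\"ageler's theorem, for which we claim no novelty; what we need beyond it is the
exact number of orbits. The orbits are counted in Sect.~\ref{sec:spec}, with
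tools that go back to Selberg \cite{Sel65}, Phillips and Sarnak \cite{PS87}, and
Epstein \cite{Eps87}. An example is given at the end of Sect.~\ref{sec:mult}. As
an application, we show in Sect.~\ref{sec:bounds} that the $j$-th modulus of a
nonzero value lies between constant multiples of $j\log j$ and $j(\log j)^3$.

The power of the logarithm in this last statement remains undetermined. To find
it one would have to know how often two fractions with the same denominator have
the same prescribed Dedekind sum.

\section{Dedekind sums and Rademacher's function}
\label{sec:def}

Our reference for this section is \cite{RG72}. Let $((x))=x-\lfloor
x\rfloor-1/2$ for $x\in\RR\setminus\ZZ$, and $((x))=0$ for $x\in\ZZ$. For
coprime integers $a,c$ with $c\ge1$ put
\[
  S(a,c)=12\sum_{j=1}^{c}\Big(\Big(\frac jc\Big)\Big)
  \Big(\Big(\frac{aj}c\Big)\Big).
\]
The symbol $S(a,c)$ always implies these conditions on $a$ and $c$. It depends
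only on $a$ modulo $c$, it is odd in $a$, and $S(a,c)=S(d,c)$ if $ad\equiv1\pmod
c$. Moreover, $cS(1,c)=(c-1)(c-2)$.

Let $\Gamma=\mathrm{SL}(2,\ZZ)$ and $T=\smat1101$. The lower left entry of a
matrix $\gamma$ is denoted by $c(\gamma)$. For $\gamma=\smat abcd\in\Gamma$ let
\[
  \Phi(\gamma)=
  \begin{cases}
    (a+d)/c-\sgn(c)S(d,|c|)&\text{if $c\ne0$,}\\
    b/d&\text{if $c=0$,}
  \end{cases}
\]
and $\Psi(\gamma)=\Phi(\gamma)-3\sgn(c(a+d))$, where $\sgn(0)=0$.

\begin{theor}\cite[Chs.\,3,\,4]{RG72}\label{th:classical}
  (1) The function $\Phi$ takes integer values, and for all
  $\gamma,\gamma'\in\Gamma$ one has
  \begin{align}\label{eq:cocycle}
    \Phi(\gamma\gamma')=\Phi(\gamma)+\Phi(\gamma')
    -3\sgn\big(c(\gamma)c(\gamma')c(\gamma\gamma')\big).
  \end{align}

  (2) The function $\Psi$ is constant on the conjugacy classes of $\Gamma$.

  (3) The number $cS(a,c)$ is an integer. It is divisible by $3$ if $3\nmid c$.
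  If $c$ is odd, then $cS(a,c)\equiv c+1-2\jac ac\pmod 8$, where $\jac ac$ is the
  Jacobi symbol.
\end{theor}

Applying Eq.~\eqref{eq:cocycle} with $\gamma'=\smat0{-1}10$ we get
\begin{align}\label{eq:Phid}
  \Phi(\gamma)=\frac{b-c}d-S(b,d)+3\sgn(c)\qquad\text{if $d>0$.}
\end{align}
The only integer value of $S$ is $0$. Therefore we fix from now on an integer
$q\ge2$, and study the values with denominator $q$. The next definition
collects the congruences from \cite{Gir16}.

\begin{defin}\label{de:adm}
  An integer $k$ coprime to $q$ is called \textit{admissible}, if the following
  hold.
  \begin{enumerate}
    \item[(A1)] If $3\nmid q$, then $3\mid k$.
    \item[(A2)] If $q$ is odd, then $k\equiv q-1\pmod4$.
    \item[(A3)] If $q$ is an odd square, then $8\mid k$.
  \end{enumerate}
\end{defin}

\begin{defin}\label{de:const}
  Let $D_q=\gcd(q^2-1,24)$ if $q$ is a square, and $D_q=\gcd(q^2-1,12)$
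  otherwise. Further, let
  \begin{gather*}
    h_q=\frac q2\prod_{p\mid q}\Big(1-\jac{-4}p\frac1p\Big),\qquad
    \mu_q=q^2\prod_{p\mid q}\Big(1+\frac1p\Big),\\
    W_q=\sum_{xy\mid q,\ \gcd(x,y)=1}\varphi\Big(\frac q{xy}\Big)\,|x^2-y^2|.
  \end{gather*}
  Here $p$ runs over primes, $(x,y)$ over ordered pairs of positive integers,
  $\jac{-4}{\cdot}$ is the nontrivial character modulo $4$, and $\varphi$ is
  Euler's function.
\end{defin}

Note that $\mu_q$ is the index of $\Gamma_0(q^2)$ in $\Gamma$, and that $h_q$ is
the number of proper classes of primitive positive definite binary quadratic
forms of discriminant $-4q^2$ \cite[Thm.\,7.24]{Cox13}.

\section{Sequences of integers and their defects}
\label{sec:seq}

As in \cite{CH09}, let $\eta(i)=\smat i{-1}10$ for $i\in\ZZ$. For a sequence
$\bc=(c_1,\dots,c_l)$ of integers we write
\[
  \eta(\bc)=\eta(c_1)\cdots\eta(c_l),\qquad \df(\bc)=\sum_{i=1}^l(c_i-3),
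\]
and call $\df(\bc)$ the \textit{defect} of $\bc$. A \textit{contraction}
replaces three consecutive entries $(i,1,k)$ by $(i-1,k-1)$. It changes neither
the matrix nor the defect, and the defect is also invariant under rotations and
reflections of the sequence. In \cite[Sect.\,5]{CH09} this is used to show that
all sequences belonging to finite root systems have defect $-6$.

The following formula is well-known, see for example \cite{HZ74}.

\begin{lemma}\label{le:defect}
  Assume that $c_i\ge2$ for all $i$, and let $\eta(\bc)=\smat A{-B}C{-D}$. Then
  $A>0$ and $S(C,A)=(B+C)/A+\df(\bc)$.
\end{lemma}

\begin{proof}
  The lower left entries $A_i$ of the matrices $\eta(0)\eta(c_1)\cdots\eta(c_i)$
  satisfy $A_{-1}=0$, $A_0=1$, and $A_i=c_iA_{i-1}-A_{i-2}$. Hence they increase.
  Since $\Phi(\eta(i))=i$, Eq.~\eqref{eq:cocycle} gives that
  $\Phi(\eta(0)\eta(\bc))=\df(\bc)$. On the other hand,
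  $\eta(0)\eta(\bc)=\smat{-C}DA{-B}$, and the value of $\Phi$ at this matrix is
  $S(C,A)-(B+C)/A$.
\end{proof}

We need one family of values. The sequences in its proof are those of Wahl's
singularities \cite{Wah81}.

\begin{propo}\label{pr:wahl}
  Let $n\ge2$, and let $r\in\ZZ$ be coprime to $n$. Then
  $n^2S(1+nr,n^2)=2-2n^2$.
\end{propo}

\begin{proof}
  Assume first that $0<r<n$. We show by induction on $n$ that there is a sequence
  $\bc$ with entries at least $2$, such that $\df(\bc)=1$ and
  \begin{align}\label{eq:wahl}
    \eta(\bc)=\mat{n^2}{1-n(n-r)}{nr-1}{1-r(n-r)}.
  \end{align}
  For $n=2$ take $\bc=(4)$. Let $\bc$ be a sequence for $(n,r)$. Reversing $\bc$
  exchanges $B$ and $C$ in Lemma~\ref{le:defect}, and hence gives a sequence for
  $(n,n-r)$. Let now $\bc'=(c_1+1,c_2,\dots,c_l,2)$. Read cyclically, $(\bc',1)$
  contracts to $(\bc,1)$, and therefore $\df(\bc')=1$. Multiplying out
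  $\eta(\bc')=T\eta(\bc)\eta(2)$ gives the matrix in Eq.~\eqref{eq:wahl} for the
  pair $(n+r,r)$. By the Euclidean algorithm every pair is reached from $(2,1)$
  by these two operations.

  Lemma~\ref{le:defect} now gives that $S(nr-1,n^2)=2-2/n^2$. The left hand side
  depends only on $r$ modulo $n$. The claim follows by replacing $r$ by $-r$,
  since $S$ is odd.
\end{proof}

\section{Coverings of the modular curve}
\label{sec:cover}

Throughout this section let $N=q^2$, $M=\gcd(N-1,24)$, and
$\delta=\diag(1/q,q)$. For $v=\smat ab{Nc}d\in\Gamma_0(N)$ the matrix
$\delta^{-1}v\delta=\smat a{Nb}cd$ lies in $\Gamma$. Define
\[
  \psi(v)=\Phi(\delta^{-1}v\delta)-\Phi(v)=\Psi(\delta^{-1}v\delta)-\Psi(v).
\]
Conjugation by $\delta$ preserves the sign of the lower left entry, so $\psi$ is
a homomorphism by Eq.~\eqref{eq:cocycle}. It is known as Rademacher's
homomorphism, see \cite{Maz79}. Its image is classical, but
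Prop.~\ref{pr:wahl} allows a short proof.

For a cusp $\fa$ of a subgroup of finite index in $\Gamma$ containing $-1$, let
$P_\fa$ be the generator of its stabilizer (modulo $\pm1$) which is conjugate in
$\Gamma$ to a positive power of $T$.

\begin{propo}\label{pr:psi}
  (1) The image of $\psi$ is $M\ZZ$.

  (2) The sum of $|\psi(P_\fa)|$ over the inequivalent cusps of $\Gamma_0(N)$ is
  $W_q$.
\end{propo}

\begin{proof}
  (1) Since $\psi(T)=N-1$, the image is $M'\ZZ$ for a positive divisor $M'$ of
  $N-1$. If $v=\smat ab{Nc}d$ with $d>0$, then Eq.~\eqref{eq:Phid} gives that
  \begin{align}\label{eq:psi}
    d\psi(v)=(N-1)(b+c)+dS(b,d)-dS(Nb,d).
  \end{align}

  We show that $M\mid\psi(v)$ for all $v$. This is clear if $c=0$. Otherwise we
  may multiply $v$ from the right by a power of $T$, and assume that $d$ is
  positive and coprime to $6$. As $N$ is a square, Thm.~\ref{th:classical}(3)
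  shows that $dS(b,d)\equiv dS(Nb,d)\pmod{24}$. Thus $M\mid\psi(v)$ by
  Eq.~\eqref{eq:psi}.

  It remains to prove that $M'\mid24$. Any pair $(b,d)$ with $d>0$ and
  $\gcd(Nb,d)=1$ is the second column of some $v\in\Gamma_0(N)$. Hence
  Eq.~\eqref{eq:psi} and induction on $j$ yield
  \begin{align}\label{eq:Nj}
    dS(N^j,d)\equiv dS(1,d)\pmod{M'}
  \end{align}
  for all $j\ge0$ and all $d>0$ coprime to $N$. Let $p$ be a prime not dividing
  $2NM'$, and let $p^{e_0}$ be the exact power of $p$ in $N^{p-1}-1$. Let $e\ge
  e_0$, $n=p^e$, and $j=(p-1)p^{e-e_0}$. Then $N^j=1+nr$ with $p\nmid r$. For
  $d=n^2$, Eq.~\eqref{eq:Nj} and Prop.~\ref{pr:wahl} say that $M'$ divides
  \[
    (n^2-1)(n^2-2)-(2-2n^2)=n^2(n^2-1).
  \]
  Thus $p^{2e}\equiv1\pmod{M'}$ for all $e\ge e_0$, and hence
  $p^2\equiv1\pmod{M'}$. Every unit modulo $M'$ is represented by a product of
  such primes. So all units have square $1$, which means that $M'\mid24$.

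  (2) For each positive divisor $c$ of $N$ there are $\varphi(\gcd(c,N/c))$
  inequivalent cusps $a/c$, each of width $N/\gcd(c^2,N)$, and these are all
  cusps. Write $c=qx/y$ with $x,y$ positive and coprime. The divisors $c$ of $N$
  correspond to the pairs with $xy\mid q$. We get $\varphi(q/xy)$ cusps of width
  $y^2$, and
  \[
    P_\fa=\mat{1-qxya}{y^2a^2}{-q^2x^2}{1+qxya},\quad
    \delta^{-1}P_\fa\delta=\mat{1-qxya}{q^2y^2a^2}{-x^2}{1+qxya}.
  \]
  Since $x\mid q$, the entries of $\delta^{-1}P_\fa\delta-1$ have greatest common
  divisor $x^2$. Thus the two matrices are conjugate in $\Gamma$ to $T^{y^2}$ and
  $T^{x^2}$, respectively. By Thm.~\ref{th:classical}(2) we obtain that
  $\psi(P_\fa)=x^2-y^2$.
\end{proof}

Fix an integer $m$ coprime to $q$, and let
\[
  \alpha=\mat1{m/q}01,\qquad \Lambda=\Gamma\cap\alpha\Gamma\alpha^{-1},\qquad
  \chi(u)=\Phi(\alpha^{-1}u\alpha)-\Phi(u)\quad(u\in\Lambda).
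\]
Clearly, $-1,T\in\Lambda$ and $\chi(T)=0$.

\begin{lemma}\label{le:conj}
  There exists $\gamma_1\in\Gamma$ such that
  $\Lambda=\gamma_1\Gamma_0(N)\gamma_1^{-1}$ and
  $\chi(u)=\psi(\gamma_1^{-1}u\gamma_1)$ for all $u\in\Lambda$. In particular,
  $\Lambda$ contains the principal congruence subgroup $\Gamma(N)$.
\end{lemma}

\begin{proof}
  The integer matrix $q\alpha$ has coprime entries and determinant $N$. By the
  elementary divisor theorem, $\alpha=\gamma_1\delta\gamma_2$ with
  $\gamma_1,\gamma_2\in\Gamma$. Since
  $\Gamma\cap\delta\Gamma\delta^{-1}=\Gamma_0(N)$, the first claim follows. The
  matrices $u$ and $\alpha^{-1}u\alpha$ have the same trace and the same lower
  left entry. Hence $\chi(u)=\Psi(\alpha^{-1}u\alpha)-\Psi(u)$, and
  Thm.~\ref{th:classical}(2) gives the second claim.
\end{proof}

We now place the fractions in the upper half plane $\HH$. Let
\[
  \cZ=\Big\{\frac{a+i}c\,\Big|\,S(a,c)\in\frac mq+\ZZ\Big\}\subset\HH,
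\]
and write $S(z)=S(a,c)$ for $z=(a+i)/c\in\cZ$.

\begin{propo}\label{pr:orbits}
  (1) The set $\cZ$ is stable under $\Lambda$, and $S(uz)=S(z)+\chi(u)$ for all
  $u\in\Lambda$, $z\in\cZ$.

  (2) If $(a+i)/c\in\cZ$, then $n=c/q$ and $t=(a^2+1)/n$ are integers, and
  $t\equiv ma\pmod q$. The assignment
  \[
    (a+i)/c\mapsto q^2nx^2-2qaxy+ty^2
  \]
  induces a bijection from $\Lambda\backslash\cZ$ to the set of proper classes of
  primitive positive definite forms of discriminant $-4q^2$. The stabilizer in
  $\Lambda$ of any point of $\cZ$ is $\{\pm1\}$.
\end{propo}

\begin{proof}
  (1) Let $\cG$ be the set of all $\gamma=\smat abcd\in\Gamma$ with $c>0$ and
  $(a+d)/c=m/q$. The first column of a matrix in $\Gamma$ determines $d$ modulo
  $c$, and $S(a,c)\equiv(a+d)/c$ modulo $\ZZ$ by Thm.~\ref{th:classical}(1).
  Hence $\gamma\mapsto z=(a+i)/c$ is a bijection from $\cG$ to $\cZ$, and
  \begin{align}\label{eq:SPhi}
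    S(z)=m/q-\Phi(\gamma).
  \end{align}
  A matrix $\gamma\in\Gamma$ with $c>0$ lies in $\cG$ if and only if
  $J=\gamma\alpha^{-1}$ has trace zero. In this case
  \begin{align}\label{eq:J}
    J=\mat a{b-am/q}c{-a}=\mat a{-(a^2+1)/c}c{-a},
  \end{align}
  and $z$ is the fixed point of $J$ in $\HH$. The quadratic form
  $f_J(\xi)=\det(\xi,qJ\xi)$ on column vectors $\xi$ has discriminant $-4q^2$ and
  leading coefficient $qc(J)$. So it is positive definite. Moreover,
  $f_{uJu^{-1}}=f_J\circ u^{-1}$ for all $u\in\Gamma$.

  Let $u\in\Lambda$, $u'=\alpha^{-1}u\alpha$, and $\gamma'=u\gamma u'^{-1}$. Then
  $\gamma'\alpha^{-1}=uJu^{-1}$ has trace zero and positive lower left entry.
  Hence $\gamma'\in\cG$, and the corresponding point is $uz$. Apply
  Eq.~\eqref{eq:cocycle} to both sides of $\gamma'u'=u\gamma$. The sign terms
  agree, since $c(u)=c(u')$ and $c(\gamma),c(\gamma')>0$. Therefore
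  $\Phi(\gamma')=\Phi(\gamma)-\chi(u)$, and Eq.~\eqref{eq:SPhi} proves (1).

  (2) The equation $q(a+d)=mc$ implies that $q\mid c$, and Eq.~\eqref{eq:J} gives
  that $t=ma-qb$. The form in the claim is $f_J$.

  The map $J\mapsto f_J$ sends $qJ=\smat B{-C}A{-B}$ to $Ax^2-2Bxy+Cy^2$. If
  $A,B,C$ are integers with $AC-B^2=q^2$, then this form is primitive if and only
  if $\gcd(A,B,C)=1$, because $q^2\not\equiv3\pmod4$. By the elementary divisor
  theorem the latter holds if and only if $J\in\Gamma\alpha^{-1}\Gamma$. Thus the
  forms under consideration correspond to the matrices
  $J\in\Gamma\alpha^{-1}\Gamma$ with trace zero and $c(J)>0$, and proper
  equivalence corresponds to conjugation by $\Gamma$. Each such $J$ is conjugate
  to a matrix in $\Gamma\alpha^{-1}$, which proves surjectivity. If
  $\gamma,\gamma'\in\cG$ and $u\in\Gamma$ satisfy
  $\gamma'\alpha^{-1}=u\gamma\alpha^{-1}u^{-1}$, then
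  $\alpha^{-1}u\alpha=\gamma'^{-1}u\gamma\in\Gamma$. Hence $u\in\Lambda$, which
  proves injectivity. Finally, a primitive form of discriminant less than $-4$ has
  no proper automorphs except $\pm1$.
\end{proof}

The divisibility $n\mid a^2+1$ in (2), and the fact that values can be shifted by
multiples of $q^2-1$, are due to Girstmair \cite{Gir16}. By
Props.~\ref{pr:psi}(1) and \ref{pr:orbits}(1), the values of $S$ on an orbit fill
exactly one coset of $M\ZZ$. We determine these cosets.

\begin{propo}\label{pr:residues}
  Let $k\equiv m\pmod q$. The number of $\Lambda$-orbits in $\cZ$ on which $S$
  takes the value $k/q$ is $h_qD_q/M$ if $k$ is admissible, and zero otherwise.
\end{propo}

\begin{proof}
  Let $z=(a+i)/c\in\cZ$, let $n,t$ be as in Prop.~\ref{pr:orbits}(2), and let $f$
  be the form of $z$. Write $S(z)=k'/q$, so that $cS(a,c)=nk'$. Since
  $\gcd(q,M)=1$, the value $k/q$ occurs on the orbit of $z$ if and only if
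  $k\equiv k'\pmod M$. Note that $M$ is the product of a factor $3$, present if
  $3\nmid q$, and a factor $8$, present if $q$ is odd.

  If $3\nmid q$, then $3\nmid c$ because $n\mid a^2+1$. Hence $3\mid k'$ by
  Thm.~\ref{th:classical}(3). If $q$ is even, then $D_q=M$, and we are done.

  Let $q$ be odd. The form $f$ takes an odd value, and $\Gamma(N)\subset\Lambda$
  maps onto $\mathrm{SL}(2,\ZZ/2\ZZ)$. Hence we may choose $z$ in its orbit such
  that $n$ is odd. For each prime $p\mid n$ the class of $a$ has order $4$ modulo
  $p$. Thus $p\equiv1\pmod4$, and $\jac ap=1$ if and only if $p\equiv1\pmod 8$. It
  follows that either $n\equiv1\pmod8$, $\jac an=1$, or $n\equiv5\pmod8$, $\jac
  an=-1$. Multiply the congruence in Thm.~\ref{th:classical}(3) by $n$. In both
  cases we obtain that
  \[
    k'\equiv q+1-2\jac aq=q+1-2\jac mq\jac tq\pmod8.
  \]
  Here $t=f(0,1)$ is coprime to $q$. By genus theory \cite[\S3]{Cox13}, the symbol
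  $\jac tq$ has the same value for all $t$ coprime to $q$ represented by $f$, and
  it defines a character of the class group.

  If $q$ is a square, then $k'\equiv0\pmod8$ for all $h_q$ orbits, and $D_q=M$.
  Otherwise there is a prime $t\equiv1\pmod4$ with $\jac tq=-1$. It is represented
  by a primitive form of discriminant $-4q^2$, so the character is nontrivial.
  Hence each of the classes $q-1$ and $q+3$ modulo $8$ occurs for $h_q/2$ orbits.
  Since $D_q=M/2$ in this case, the claim follows.
\end{proof}

\section{Orbits in infinite cyclic coverings}
\label{sec:spec}

In this section $\Lambda$ is any subgroup of finite index in $\Gamma$ which
contains $-1$ and $T$, and $\nu:\Lambda\to\ZZ$ is a surjective homomorphism with
$\nu(T)=0$. Let $\Lambda_\infty=\langle-1,T\rangle$, let $\cF$ be a fundamental
polygon for $\Lambda$, and let $V$ be its hyperbolic area. For each cusp $\fa$
put $\nu_\fa=\nu(P_\fa)$. We assume that the sum $B=\sum_\fa|\nu_\fa|$ over the
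inequivalent cusps is positive, and set
\[
  \kappa=2\pi B/V.
\]
Our aim is to count the points of an orbit of $\ker\nu$. The effect of the cusps
on such problems was found by Epstein \cite{Eps87} for closed geodesics, and
closely related mixing and counting results are due to Pan \cite{Pan}. We give a
direct proof of the version we need, which has an explicit constant and is uniform
in the value of $\nu$.

Write $e(x)=\exp(2\pi ix)$. For $\theta\in\RR$ let $\cH_\theta$ be the Hilbert
space of functions $f$ on $\HH$ with $f(uz)=e(\theta\nu(u))f(z)$ for all
$u\in\Lambda$, which are square integrable on $\cF$ with respect to $y^{-2}dx\,dy$.
The operator $\Delta=-y^2(\partial_x^2+\partial_y^2)$, defined on all
$f\in\cH_\theta$ with $\Delta f\in\cH_\theta$ in the sense of distributions, is
self-adjoint \cite{Roe66}. We denote it by $\Delta_\theta$. Its quadratic form is
\[
  E(f)=\int_\cF(|f_x|^2+|f_y|^2)\,dx\,dy.
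\]
The number $0$ is a simple eigenvalue of $\Delta_0$, and it is isolated in the
spectrum \cite{Iwa02}.

\begin{lemma}\label{le:compact}
  Let $\theta_j\to\theta$, and let $f_j\in\cH_{\theta_j}$ be unit vectors with
  $E(f_j)\to0$. Then $\theta\in\ZZ$, and a subsequence of $(f_j)$ converges to a
  constant of absolute value $V^{-1/2}$, both in $L^2(\cF)$ and locally in
  $L^2(\HH)$.
\end{lemma}

\begin{proof}
  We have $|f_j|\in\cH_0$ and $E(|f_j|)\le E(f_j)$. The spectral gap of $\Delta_0$
  implies that $|f_j|\to V^{-1/2}$ in $L^2(\cF)$. On each compact disc in $\HH$ the
  $f_j$ are bounded in $L^2$, and their gradients tend to zero. By the Poincar\'e
  inequality a subsequence converges locally in $L^2$ to a constant $f$, and
  $|f|=V^{-1/2}$. As $|f_j|$ converges in $L^2(\cF)$, no mass escapes into the
  cusps, so the subsequence converges in $L^2(\cF)$ too. Finally,
  $f=e(\theta\nu(u))f$ for all $u\in\Lambda$, and $\nu$ is surjective. Hence
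  $\theta\in\ZZ$.
\end{proof}

\begin{propo}\label{pr:eigen}
  There exist $\lambda_*\in(0,1/4)$ and $\theta_0\in(0,1/2)$ with the following
  properties.

  (1) For $|\theta|\le\theta_0$ the spectrum of $\Delta_\theta$ in $[0,\lambda_*]$
  consists of one simple eigenvalue $\lambda(\theta)$, and
  $\kappa|\theta|/2\le\lambda(\theta)\le\lambda_*/4$.

  (2) For $\theta\to0$ one has $\lambda(\theta)\sim\kappa|\theta|$, and suitable
  normalized eigenfunctions $f_\theta$ tend to $V^{-1/2}$ in $L^2(\cF)$ and locally
  uniformly on $\HH$.

  (3) For $\theta_0\le|\theta|\le1/2$ the spectrum of $\Delta_\theta$ has a positive
  lower bound independent of $\theta$.
\end{propo}

\begin{proof}
  Part (3) holds for any $\theta_0>0$ by Lemma~\ref{le:compact}. If $\lambda_*$ and
  $\theta_0$ are small enough, then for $|\theta|\le\theta_0$ the spectral subspace
  of $[0,\lambda_*]$ has dimension at most one. Indeed, otherwise
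  Lemma~\ref{le:compact} would give orthonormal pairs converging in $L^2(\cF)$ to a
  pair of nonzero constants.

  For each cusp choose $g_\fa\in\mathrm{SL}(2,\RR)$ with $g_\fa\infty=\fa$ and
  $g_\fa^{-1}P_\fa g_\fa=T$. We use the coordinates $g_\fa(x+iy)$ near $\fa$. The
  regions $0\le x<1$, $y\ge2$ embed disjointly into $\Lambda\backslash\HH$, and
  their complement is relatively compact. A partition of unity gives a smooth
  function $\xi:\HH\to\RR$ with $\xi(uz)=\xi(z)+\nu(u)$ for all $u\in\Lambda$, which
  equals $\nu_\fa x$ in the region of $\fa$. Let $\beta_\fa=2\pi|\theta\nu_\fa|$. Let
  $\rho$ be the $\Lambda$-invariant function which is $\exp(-\beta_\fa(y-2))$ in the
  region of $\fa$, and $1$ outside these regions. Then
  $f=\rho\,e(\theta\xi)\in\cH_\theta$. For $\theta\to0$ we have $\|f\|^2\to V$ and
  \[
    E(f)=O(\theta^2)+\sum_\fa\int_2^\infty2\beta_\fa^2\exp(-2\beta_\fa(y-2))\,dy
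    =2\pi B|\theta|+O(\theta^2).
  \]
  Hence for small $\theta$ the above spectral subspace has dimension one, and its
  eigenvalue satisfies $\lambda(\theta)\le(\kappa+o(1))|\theta|$.

  Choose a unit eigenvector $f_\theta$ with $f_\theta(i)\ge0$. By
  Lemma~\ref{le:compact} and interior elliptic estimates, $f_\theta\to V^{-1/2}$ in
  $L^2(\cF)$ and locally uniformly. Let $\fa$ be a cusp with $\beta_\fa\ne0$, and let
  \[
    \phi(y)=\int_0^1f_\theta(g_\fa(x+iy))\,e(-\theta\nu_\fa x)\,dx.
  \]
  The integrand has period $1$ in $x$. By Bessel's inequality, the contribution of
  the region of $\fa$ to $E(f_\theta)$ is at least
  \[
    \int_2^\infty(|\phi'|^2+\beta_\fa^2|\phi|^2)\,dy\ge\beta_\fa|\phi(2)|^2.
  \]
  Here we used that $|\phi'|^2+\beta_\fa^2|\phi|^2\ge-\beta_\fa(|\phi|^2)'$, and that
  $\liminf_{y\to\infty}|\phi(y)|=0$ because the integral is finite. Since
  $\phi(2)\to V^{-1/2}$, summation over the cusps gives that
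  $\lambda(\theta)\ge(\kappa+o(1))|\theta|$. This proves (2), and (1) follows by
  decreasing $\theta_0$.
\end{proof}

For $|\theta|\le\theta_0$ define $s_\theta\in(1/2,1]$ by
$s_\theta(1-s_\theta)=\lambda(\theta)$. Then
\begin{align}\label{eq:stheta}
  1-s_\theta\ge\kappa|\theta|/2,\qquad
  1-s_\theta\sim\kappa|\theta|\quad\text{for $\theta\to0$.}
\end{align}
Fix $z_0\in\HH$, $\ell\in\ZZ$, and a smooth function $F$ with compact support in
$(0,\infty)$. We consider the finite sums
\[
  \Sigma(\theta,X)=\sum_{u\in\Lambda_\infty\backslash\Lambda}
  e(-\theta\nu(u))\,e(\ell\RE uz_0)\,F\Big(\frac1{X\IM uz_0}\Big).
\]
Let $A_0=V^{-1}\int_0^\infty F(t)\,dt$ if $\ell=0$, and $A_0=0$ otherwise.

\begin{propo}\label{pr:twisted}
  There exist $\varepsilon>0$ and a bounded function $A$ on $[-\theta_0,\theta_0]$
  with $\lim_{\theta\to0}A(\theta)=A_0$, such that for large $X$ and uniformly in
  $\theta$,
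  \[
    \Sigma(\theta,X)=
    \begin{cases}
      A(\theta)X^{s_\theta}+O(X^{1-\varepsilon})&\text{if $|\theta|\le\theta_0$,}\\
      O(X^{1-\varepsilon})&\text{if $\theta_0<|\theta|\le1/2$.}
    \end{cases}
  \]
\end{propo}

\begin{proof}
  Let $\omega$ be a smooth function on $(0,\infty)$ with $\omega(y)=1$ for $y\le2$
  and $\omega(y)=0$ for $y\ge3$. For $s\in\CC$ let $p_s(z)=\omega(y)y^se(\ell x)$.
  Then $(\Delta-s(1-s))p_s=g_s$, where
  \[
    g_s(z)=\big(4\pi^2\ell^2y^2\omega(y)-y^2\omega''(y)-2sy\omega'(y)\big)
    y^se(\ell x).
  \]
  Define
  \begin{align*}
    P_\theta(z,s)&=\sum_{u\in\Lambda_\infty\backslash\Lambda}
    e(-\theta\nu(u))p_s(uz),\\
    G_\theta(z,s)&=\sum_{u\in\Lambda_\infty\backslash\Lambda}
    e(-\theta\nu(u))g_s(uz).
  \end{align*}
  For fixed $\sigma>1$ the sum of $(\IM uz)^\sigma$ over all
  $u\in\Lambda_\infty\backslash\Gamma$ with $\IM uz\le3$ is bounded on $\HH$. Indeed,
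  it is $\Gamma$-invariant, and on the standard fundamental domain the Eisenstein
  series differs from $y^\sigma$ by a bounded function. Thus $P_\theta(\cdot,s)$ is a
  bounded element of $\cH_\theta$ if $\RE s>1$. For $1/2\le\RE s\le2$ we have
  $g_s=O((1+|s|)y^{5/2})$, and $g_s=0$ for $y\ge3$. Hence $G_\theta(\cdot,s)$ is
  holomorphic in $s$ on this strip with values in $\cH_\theta$, and it is
  $O(1+|s|)$ uniformly in $z$ and $\theta$. We conclude that
  \begin{align}\label{eq:resolvent}
    P_\theta(\cdot,s)=(\Delta_\theta-s(1-s))^{-1}G_\theta(\cdot,s)
    \qquad\text{for $1<\RE s\le2$.}
  \end{align}
  The local elliptic estimate $|f(z_0)|\ll\|f\|+\|\Delta f\|$ holds on the domain of
  $\Delta_\theta$, uniformly in $\theta$. So the right hand side of
  Eq.~\eqref{eq:resolvent} can be evaluated at $z_0$, and this continues
  $P_\theta(z_0,s)$ analytically.

  Let $\tilde F(s)=\int_0^\infty F(t)t^{s-1}dt$. This function is entire and decays
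  rapidly in vertical strips. For large $X$ only points with $\IM uz_0\le2$
  contribute to $\Sigma(\theta,X)$, and Mellin inversion gives that
  \[
    \Sigma(\theta,X)=\frac1{2\pi i}\int_{\RE s=2}\tilde F(s)X^sP_\theta(z_0,s)\,ds.
  \]

  Let $|\theta|\le\theta_0$, and define $\sigma_1\in(1/2,1)$ by
  $\sigma_1(1-\sigma_1)=\lambda_*/2$. On the strip $\sigma_1\le\RE s\le2$ the
  distance from $s(1-s)$ to $[\lambda_*,\infty)$ has a positive lower bound. By
  Prop.~\ref{pr:eigen}(1) and Eq.~\eqref{eq:resolvent}, the function
  \[
    P_\theta(z_0,s)-
    \frac{\langle G_\theta(\cdot,s),f_\theta\rangle f_\theta(z_0)}
    {\lambda(\theta)-s(1-s)}
  \]
  is holomorphic there, and it is $O((1+|s|)^3)$ uniformly in $\theta$. On the line
  $\RE s=\sigma_1$ the denominator has absolute value at least $\lambda_*/4$. Moving
  the integral to this line, we pass the simple pole $s_\theta$. We obtain the claim
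  with error $O(X^{\sigma_1})$ and with the bounded function
  \[
    A(\theta)=\frac{\tilde F(s_\theta)}{2s_\theta-1}\,
    \langle G_\theta(\cdot,s_\theta),f_\theta\rangle f_\theta(z_0).
  \]
  For $\theta_0<|\theta|\le1/2$ the same argument applies by
  Prop.~\ref{pr:eigen}(3), with an abscissa closer to $1$ and without a pole.

  For $\theta\to0$ the functions $G_\theta(\cdot,s_\theta)$ converge pointwise and
  boundedly to $G_0(\cdot,1)$. By Prop.~\ref{pr:eigen}(2) and unfolding,
  \[
    \lim_{\theta\to0}A(\theta)=\frac{\tilde F(1)}V
    \int_0^\infty\!\!\int_0^1g_1(x+iy)\,\frac{dx\,dy}{y^2}.
  \]
  The integral vanishes if $\ell\ne0$. If $\ell=0$, then it is equal to
  $-\int(y\omega''+2\omega')\,dy=-\int\omega'\,dy=1$.
\end{proof}

\begin{theor}\label{th:count}
  Let $z_0\in\HH$, and let $I\subset[0,1)$ be an interval of length $|I|$. The number
  of cosets $u\in\Lambda_\infty\backslash\Lambda$ with $\nu(u)=n$, $\IM uz_0\ge1/X$,
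  and $\RE uz_0\in I+\ZZ$ is
  \[
    \frac X{\pi B\log X}
    \bigg(|I|\Big(1+\Big(\frac{nV}{B\log X}\Big)^2\Big)^{-1}+o(1)\bigg)
  \]
  for $X\to\infty$, uniformly in $n\in\ZZ$.
\end{theor}

\begin{proof}
  Let $L=\log X$. Consider the function which is $X^{-1}\Sigma(\tau/L,X)$ for
  $|\tau|\le L/2$, and zero for all other $\tau\in\RR$. By Prop.~\ref{pr:twisted} and
  Eq.~\eqref{eq:stheta} it converges pointwise to $A_0\exp(-\kappa|\tau|)$, and it is
  bounded by a constant multiple of $\exp(-\kappa|\tau|/2)+\exp(-2\varepsilon|\tau|)$.
  Hence it converges in $L^1(\RR)$, and its Fourier transform converges uniformly.
  Therefore
  \begin{align}\label{eq:smooth}
    \begin{aligned}
      \sum_{\nu(u)=n}e(\ell\RE uz_0)F\Big(\frac1{X\IM uz_0}\Big)
      &=\int_{-1/2}^{1/2}\Sigma(\theta,X)e(n\theta)\,d\theta\\
      &=\frac XL\Big(\frac{2\kappa A_0}{\kappa^2+(2\pi n/L)^2}+o(1)\Big)
    \end{aligned}
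  \end{align}
  uniformly in $n$. Note that $2/(\kappa V)=1/(\pi B)$ and $2\pi/\kappa=V/B$.

  It remains to remove the smoothing. Apply Eq.~\eqref{eq:smooth} with $\ell=0$ and a
  nonnegative $F$ which is $1$ on $[1/2,1]$, and sum over dyadic ranges. This shows
  that for $Y\ge2$ there are $O(Y/\log Y)$ cosets with $\nu(u)=n$ and $\IM
  uz_0\ge1/Y$, uniformly in $n$. So for fixed $t_0\in(0,1)$ and large $X$ the cosets
  with $1/(X\IM uz_0)<t_0$ contribute $O(t_0X/L)$, with a constant independent of
  $t_0$ and $n$. The characteristic function of $I\times[t_0,1]$ on
  $(\RR/\ZZ)\times(0,\infty)$ lies between two functions $Q_\pm(x)F_\pm(t)$, where
  $Q_\pm$ are real trigonometric polynomials and $F_\pm$ are smooth with compact
  support, and whose integrals are arbitrarily close to $|I|(1-t_0)$. Apply
  Eq.~\eqref{eq:smooth} to each term of $Q_\pm$, and then let $t_0$ tend to zero.
\end{proof}

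\section{Multiplicities of Dedekind sums}
\label{sec:mult}

For $r\in\QQ$ and an interval $I\subset[0,1)$ let $N_I(r,X)$ be the number of reduced
fractions $a/c\in I$ with $1\le c\le X$ and $S(a,c)=r$. We omit the index if
$I=[0,1)$. Recall Defs.~\ref{de:adm} and \ref{de:const}.

\begin{theor}\label{th:main}
  Let $q\ge2$, let $I\subset[0,1)$ be an interval, and let $k$ be coprime to $q$. If
  $k$ is not admissible, then $N_I(k/q,X)=0$ for all $X$. Otherwise
  \[
    N_I(k/q,X)=\frac{D_qh_q}{\pi W_q}\,\frac X{\log X}
    \bigg(|I|\Big(1+\Big(\frac{\pi\mu_qk}{3qW_q\log X}\Big)^2\Big)^{-1}+o(1)\bigg)
  \]
  for $X\to\infty$, where the term $o(1)$ is uniform in $k$.
\end{theor}

\begin{proof}
  We may restrict $k$ to one residue class $m$ modulo $q$. Let $M$, $\Lambda$, $\chi$,
  and $\cZ$ be as in Sect.~\ref{sec:cover}. Then $N_I(k/q,X)$ is the number of points
  $z\in\cZ$ with $S(z)=k/q$, $\IM z\ge1/X$, and $\RE z\in I$. The first claim is part of
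  Prop.~\ref{pr:residues}.

  By Lemma~\ref{le:conj} and Prop.~\ref{pr:psi}, the homomorphism $\nu=\chi/M$
  satisfies the assumptions of Sect.~\ref{sec:spec} with
  \[
    B=W_q/M,\qquad V=\pi\mu_q/3.
  \]
  Here $B>0$, since the pair $(x,y)=(q,1)$ contributes $q^2-1$ to $W_q$. Choose
  representatives $z_1,\dots,z_{h_q}$ of the $\Lambda$-orbits in $\cZ$. Let $k$ be
  admissible. By Prop.~\ref{pr:residues}, the number $n_j=(k/q-S(z_j))/M$ is an integer
  for exactly $h_qD_q/M$ indices $j$, and the other orbits do not contribute. By
  Prop.~\ref{pr:orbits}, the points of $\Lambda z_j$ modulo $\ZZ$ correspond bijectively
  to the cosets $u\in\Lambda_\infty\backslash\Lambda$, and $S(uz_j)=k/q$ if and only if
  $\nu(u)=n_j$. These cosets are counted by Thm.~\ref{th:count}. We have
  \[
    \frac{n_jV}{B\log X}=\frac{\pi\mu_qk}{3qW_q\log X}+O\Big(\frac1{\log X}\Big)
  \]
  uniformly in $k$, and the function $(1+x^2)^{-1}$ is uniformly continuous. Summing
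  over $j$ gives the claim, since $(h_qD_q/M)/(\pi B)=D_qh_q/(\pi W_q)$.
\end{proof}

\begin{corol}\label{co:fixed}
  Let $r\ne0$ be a value of $S$, and let $q$ be its denominator.

  (1) One has $N(r,X)\sim\dfrac{D_qh_q}{\pi W_q}\,\dfrac X{\log X}$. In particular, any
  two values with the same denominator are attained equally often in the limit.

  (2) The fractions $a/c\in[0,1)$ with $S(a,c)=r$, ordered by their denominators, are
  equidistributed in $[0,1)$.
\end{corol}

\begin{proof}
  Apply Thm.~\ref{th:main} with fixed $k$.
\end{proof}

\begin{remar}
  For the value $0$ one counts the roots of the congruences $a^2\equiv-1\pmod c$, and it
  is classical that $N(0,X)\sim3X/(2\pi)$. Thus every other value is rarer than $0$ by a
  factor of order $\log X$.
\end{remar}

\begin{examp}
  Let $q$ be a prime. Then $W_q=2(q^2-1)$ and $h_q=(q-\jac{-4}q)/2$. For
  $q\in\{2,3,5,7\}$ the constant in Cor.~\ref{co:fixed} is $1/(2\pi)$, and for $q=11$ it
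  is $3/(10\pi)$.

  In \cite{Gir18} the value $6/7$ is recorded at the eight fractions
  \[
    \frac27,\quad\frac{22}{35},\quad\frac{57}{182},\quad\frac{128}{203},\quad
    \frac{107}{350},\quad\frac{50}{427},\quad\frac{72}{595},\quad\frac{235}{742}.
  \]
  Inverting each numerator modulo the denominator gives eight more. Hence
  $N(6/7,742)\ge16$, while the main term $X/(2\pi\log X)$ at $X=742$ is about $17.9$.
\end{examp}

\section{Bounds}
\label{sec:bounds}

Let $r\ne0$ be a value of $S$ with denominator $q$. Following \cite{Gir18}, we call $c$ a
\textit{modulus} of $r$ if $S(a,c)=r$ for some $a$. Let $K(X)$ be the number of moduli
$c\le X$. In this section the implied constants may depend on $r$.

\begin{theor}\label{th:moduli}
  For large $X$ we have
  \[
    \frac X{(\log X)^3}\ll K(X)\ll\frac X{\log X}.
  \]
\end{theor}

\begin{proof}
  The upper bound follows from $K(X)\le N(r,X)$ and Cor.~\ref{co:fixed}. Let $R(c)$ be the
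  number of residues $a$ modulo $c$ with $S(a,c)=r$. By Prop.~\ref{pr:orbits}(2), $R(c)=0$
  unless $c=qn$, and $R(qn)$ is at most $q$ times the number of roots of
  $a^2\equiv-1\pmod n$. The latter is at most the number $r_2(n)$ of representations of $n$
  as a sum of two squares. The classical estimate $\sum_{n\le X}r_2(n)^2\ll X\log X$ and the
  Cauchy--Schwarz inequality give that
  \[
    N(r,X)^2\le K(X)\sum_{c\le X}R(c)^2\ll K(X)\,X\log X.
  \]
  Now the lower bound follows from Cor.~\ref{co:fixed}.
\end{proof}

\begin{corol}
  Let $c_1<c_2<\cdots$ be the moduli of $r$. Then $j\log j\ll c_j\ll j(\log j)^3$ for all
  $j\ge2$.
\end{corol}

\begin{proof}
  Apply Thm.~\ref{th:moduli} with $X=c_j$, and note that it implies $\log c_j\sim\log j$.
\end{proof}

\begin{remar}
  The construction in \cite{Gir18} gives $c_j\ll j^4$. By the corollary the exact exponent
  is $1$ for every nonzero value, which confirms the expectation expressed there.
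\end{remar}

\end{document}
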